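\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\om}{\underline{\omega}}

\begin{document}
\title[Mock theta functions modulo powers of 2]{Coefficients of mock theta functions modulo powers of 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that 21 of the 44 classical mock theta functions have almost all of their coefficients even. We show that, for each of these 21 functions, almost all coefficients are divisible by any given power of 2. In fact, the 2-adic valuation of the $n$-th coefficient grows at least linearly with the number of primes dividing an associated linear form in $n$ to an odd power. For the second order function $A(q)$ we obtain the best possible bound, and an asymptotic formula for the number of coefficients not divisible by $2^k$. We also determine the odd coefficients of the third order function $\rho(q)$, the one case left open in Wang's theorem.
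\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The theory of mock theta functions began with the letter that Ramanujan sent to Hardy in January 1920. Together with the examples in the lost notebook and some later additions, there are now 44 classical mock theta functions. As in \cite{Wang}, a superscript records the order, $c(g;n)$ is the coefficient of $q^n$ in $g(q)$, and $(a;q)_j=\prod_{i=0}^{j-1}(1-aq^i)$. A series $g$ has \textit{type $(\alpha_0,\dots,\alpha_{m-1})$ modulo $m$} if the set of $n$ with $c(g;n)\equiv i \pmod m$ has density $\alpha_i$ for each $i$. For $m=2$ one speaks of the \textit{parity type}.

Wang \cite[Theorem 1.1]{Wang} proved that the 21 functions in Table \ref{tab} have parity type $(1,0)$, and he located the odd coefficients of all of them except $\rho^{(3)}(q)$. Chen and Garvan \cite{CG} then treated $A^{(2)}$, $\psi^{(3)}$, $\sigma^{(6)}$, $\phi_-^{(6)}$ and $V_1^{(8)}$ modulo 4. For instance, they proved \cite[Lemma 3.1]{CG} that
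\begin{align}\label{CG}
c(A^{(2)};n)\equiv(-1)^{n+1}H(8n-1)\pmod 4,
\end{align}
where $H$ is the Hurwitz class number.

\begin{table}[t]
\centering\footnotesize
\renewcommand\arraystretch{1.4}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{lll|lll}
\toprule
$g$ & $j$-th term & $L_g(n)$ & $g$ & $j$-th term & $L_g(n)$\\
\midrule
$A^{(2)}$ & $q^{j+1}(-q^2;q^2)_j/(q;q^2)_{j+1}$ & $8n-1$ &
$\sigma^{(6)}$ & $q^{\binom{j+2}{2}}(-q;q)_j/(q;q^2)_{j+1}$ & $12n-1$\\
$B^{(2)}$ & $q^{j}(-q;q^2)_j/(q;q^2)_{j+1}$ & $2n+1$ &
$\phi_-^{(6)}$ & $q^{j+1}(-q;q)_{2j+1}/(q;q^2)_{j+1}$ & $24n-1$\\
$\psi^{(3)}$ & $q^{(j+1)^2}/(q;q^2)_{j+1}$ & $24n-1$ &
$\psi_-^{(6)}$ & $q^{j+1}(-q;q)_{2j}/(q;q^2)_{j+1}$ & $8n-3$\\
$\omega^{(3)}$ & $q^{2j(j+1)}/(q;q^2)_{j+1}^2$ & $3n+2$ &
$T_0^{(8)}$ & $q^{(j+1)(j+2)}(-q^2;q^2)_j/(-q;q^2)_{j+1}$ & $16n-1$\\
$\nu^{(3)}$ & $q^{j(j+1)}/(-q;q^2)_{j+1}$ & $3n+1$ &
$T_1^{(8)}$ & $q^{j(j+1)}(-q^2;q^2)_j/(-q;q^2)_{j+1}$ & $16n+7$\\
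$\rho^{(3)}$ & $q^{2j(j+1)}(q;q^2)_{j+1}/(q^3;q^6)_{j+1}$ & $3n+2$ &
$U_1^{(8)}$ & $q^{(j+1)^2}(-q;q^2)_j/(-q^2;q^4)_{j+1}$ & $8n-1$\\
$\psi_0^{(5)}$ & $q^{\binom{j+2}{2}}(-q;q)_j$ & $60n-1$ &
$V_0^{(8)}$ & $2q^{j^2}(-q;q^2)_j/(q;q^2)_{j}$ & $n$\\
$\psi_1^{(5)}$ & $q^{\binom{j+1}{2}}(-q;q)_j$ & $60n+11$ &
$V_1^{(8)}$ & $q^{(j+1)^2}(-q;q^2)_j/(q;q^2)_{j+1}$ & $4n-1$\\
$F_0^{(5)}$ & $q^{2j^2}/(q;q^2)_j$ & $120n-1$ &
$\phi^{(10)}$ & $q^{\binom{j+1}{2}}/(q;q^2)_{j+1}$ & $5n+1$\\
$F_1^{(5)}$ & $q^{2j(j+1)}/(q;q^2)_{j+1}$ & $120n+71$ &
$\psi^{(10)}$ & $q^{\binom{j+2}{2}}/(q;q^2)_{j+1}$ & $5n-1$\\
$\rho^{(6)}$ & $q^{\binom{j+1}{2}}(-q;q)_j/(q;q^2)_{j+1}$ & $4n+1$ & & & \\
\bottomrule
\end{tabular}
\medskip
\caption{Each function is the sum of its terms over $j\geq0$; for $V_0^{(8)}$ one subtracts $1$ from the sum.}\label{tab}
\end{table}

For holomorphic modular forms much more is known. In integral weight, Serre \cite{Serre-div} showed that almost all coefficients are divisible by any fixed integer, and Ono and Taguchi \cite{OT} related the power of 2 to the number of prime factors of the index at certain small levels. Kim \cite{Kim} recently proved that almost all coefficients of a holomorphic form of half-integral weight are divisible by $2^k$. His argument bounds the number of exceptions up to $N$ by $o(N)$. For cusp forms on $\SL(\Z)$ with an eta multiplier, Wang \cite[Proposition 4.4]{Wang-eta} obtained a factor of 2 for each prime dividing a squarefree index, up to a fixed scaling. These results do not cover mock theta functions, whose completions are not holomorphic and grow exponentially at some cusps.

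In this paper we extend Wang's theorem from the modulus 2 to every power of 2. Let $v$ be the 2-adic valuation, let $\kappa(m)$ be the number of odd primes dividing $m$ to an odd power, and let $L_g(n)$ be the linear form given in Table \ref{tab}.

\begin{theorem}\label{thm-main}
There are absolute constants $\delta,C>0$ such that, for each of the $21$ functions $g$ in Table \ref{tab} and every $n\geq1$,
\begin{align}\label{main-bound}
v(c(g;n))\geq \delta\,\kappa(L_g(n))-C.
\end{align}
Consequently, for every $k\geq1$, the function $g$ is of type $(1,0,\dots,0)$ modulo $2^k$, and
\begin{align}\label{main-count}
\#\{n\leq N: 2^k\nmid c(g;n)\}\ll_k \frac{N(\log\log N)^{(k+C)/\delta}}{\log N}.
\end{align}
\end{theorem}

The next theorem shows that linear growth in \eqref{main-bound} is the most that can hold for the whole list, and that the exponent in \eqref{main-count} has to grow linearly with $k$.

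\begin{theorem}\label{thm-A}
For $A^{(2)}$, $B^{(2)}$, $V_0^{(8)}$ and $V_1^{(8)}$, the bound \eqref{main-bound} holds with $\delta=1$ and a suitable $C$. Moreover, let $n\geq1$ and $\kappa=\kappa(8n-1)$. Then
\begin{align}\label{A-cong}
2^{\kappa-1}\mid c(A^{(2)};n)\quad\text{and}\quad c(A^{(2)};n)\equiv H(8n-1)\pmod{2^{\kappa}}.
\end{align}
We have $v(c(A^{(2)};n))=\kappa-1$ if and only if every odd exponent in the prime factorization of $8n-1$ is congruent to $1$ modulo $4$ and the class group of $\mathbb{Q}(\sqrt{1-8n})$ has no element of order $4$. For each $k\geq1$ there is a rational number $d_k>0$ such that
\begin{align}\label{A-count}
\#\{n\leq N: 2^k\nmid c(A^{(2)};n)\}\sim d_k\,\frac{\pi^2}{4}\,\frac{N(\log\log N)^{k-1}}{(k-1)!\,\log N}.
\end{align}
\end{theorem}

The congruences \eqref{A-cong} go beyond \eqref{CG} as soon as $\kappa\geq3$. For example, $c(A^{(2)};29)=3556$ and $H(231)=12$, while $c(A^{(2)};50)=115168$ and $H(399)=16$.

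We also settle the remaining case of Wang's characterizations. It is a short deduction from his own congruences.

\begin{theorem}\label{thm-rho}
The coefficient $c(\rho^{(3)};n)$ is odd exactly when $3n+2=p^{4a+1}m^2$ with $a\geq0$ and $p\nmid m$, where $p$ is a prime, possibly $2$. The number of such $n\leq N$ is $\frac{2\pi^2}{9}\frac{N}{\log N}+O\big(\frac{N}{\log^2N}\big)$.
\end{theorem}

Our proofs use operators $U_p-z_pV_p$ which remove the non-holomorphic part of a completed mock theta function. They raise the level, but modulo 2 they act as Hecke operators of integral weight and so preserve it. We measure forms by their size near the supersingular points in characteristic 2. There the Hecke operators are nilpotent with an index independent of the weight, so a bounded number of further primes always gives a fixed gain. The maximum principle carries this gain back to the Fourier coefficients.

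Section \ref{sec-pre} sets up these tools. Theorems \ref{thm-main}, \ref{thm-A} and \ref{thm-rho} are proved in Sections \ref{sec-main}, \ref{sec-A} and \ref{sec-rho}, respectively. Section \ref{sec-concluding} describes what remains open.

\section{Preliminaries}\label{sec-pre}
Let $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$. We embed the algebraic numbers in $\mathbb{C}_2$, extend $v$ to it, and fix a multiplicative system of powers $2^u$ ($u\in\mathbb{Q}$). A bar denotes reduction to the residue field $\F=\overline{\F}_2$, and $W$ is the ring of Witt vectors of $\F$. For a $q$-series $F$, we let $v(F)$ be the infimum of the valuations of its coefficients.

Fix an integer $s\geq2$ and put $\varepsilon=2^{2-s}/3$. For $k\in\Z$, let $\cM_k$ be the space of weakly holomorphic forms of weight $k$ with algebraic coefficients on $\Gamma_0(2^s)\cap\Gamma(n)$ for some odd $n$. We always take $3\mid n$. This space is stable under the set $\cG$ of integer matrices with positive odd determinant and lower left entry divisible by $2^s$.

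Let $X(n)$ be the smooth connected modular curve of level $n$ over $W$, and $\om$ its Hodge bundle. Let $\cS_m$ be the union over odd $n$ of the spaces of sections of $\om^m$ over the supersingular points of $X(n)_\F$ (cf.\ Serre \cite{Serre-letters}). The matrices in $\cG$ act on $\cS_m$ through isogenies of odd degree. We call an element \textit{invariant} if it is fixed by $\SL(\Z/n\Z)$. There is only one supersingular curve over $\F$. Its endomorphisms of odd degree act on $\om$ through $\F_4^\times$, and its automorphisms already give all of $\F_4^\times$. Hence
\begin{align}\label{invariant}
\text{an invariant element of $\cS_m$ is fixed by $\cG$, and is zero unless $3\mid m$.}
\end{align}

The weight one form $E=\sum_{a,b}q^{a^2+ab+b^2}$ lifts the Hasse invariant. At a supersingular point $P$, choose a local generator $\mathbf e$ of $\om$ and write $E=x\mathbf e$. The completed local ring at $P$ is then $W[[x]]$. Where $v(E)<\varepsilon$, the universal curve has a canonical subgroup of order $2^s$, which is respected by isogenies of odd degree (see \cite[Chapter 3]{Katz} and \cite[Section 3]{Buzzard}). This identifies the region $v(E)<\varepsilon$ of $X(n)$ with a region in the curve of level $\Gamma_0(2^s)\cap\Gamma(n)$, whose cusps are those with denominator divisible by $2^s$. Thus each $\Phi\in\cM_k$ has Laurent expansions
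\begin{align}\label{Laurent}
\Phi=\sum_{i\in\Z}c_i(P)x^i\mathbf e^k,\qquad 0<v(x)<\varepsilon.
\end{align}
If the Fourier coefficients of $\Phi$ lie in a finite extension of $W[1/2]$, then the $c_i(P)$ lie in the same field. We define
\begin{align*}
w_P(\Phi)=\inf_i\big(v(c_i(P))+i\varepsilon\big),\qquad w(\Phi)=\min_Pw_P(\Phi).
\end{align*}
Each $w_P$ is a valuation, being the limit of the Gauss valuations on the circles $v(x)=\varepsilon'$ as $\varepsilon'\to\varepsilon$. When $w(\Phi)\geq u$, the \textit{symbol} of $\Phi$ at $u$ is
\begin{align*}
\sigma_u(\Phi)=\sum_i\overline{2^{i\varepsilon-u}c_i(P)}\,\mathbf e^{k-i}X^i .
\end{align*}
It is a Laurent series in $X^{-1}$ whose $i$-th coefficient lies in $\cS_{k-i}$. Symbols are multiplicative, and $\sigma_u(\Phi)=0$ if and only if $w(\Phi)>u$.

\begin{lemma}\label{lem-w}
Let $\Phi\in\cM_k$.\\
$(1)$ For $\gamma\in\cG$ we have $w(\Phi|\gamma)=w(\Phi)$ and $\sigma_u(\Phi|\gamma)=\sigma_u(\Phi)|\gamma$.\\
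$(2)$ If $v(\Phi|\gamma)\geq0$ for all $\gamma\in\SL(\Z)$, then $w(\Phi)\geq0$.\\
$(3)$ If $\Phi$ has no pole at the cusps with denominator divisible by $2^s$, then $v(\Phi)\geq w(\Phi)-k\varepsilon$.
\end{lemma}
\begin{proof}
(1) An isogeny of odd degree is \'etale. It identifies the deformation spaces, the bundles $\om$, the canonical subgroups and the Hasse invariants of the two curves. So it changes $\mathbf e$ into $\alpha^{-1}\mathbf e$ and $x$ into $\alpha x+2\beta$, with $\alpha\in W[[x]]^\times$ and $\beta\in W[[x]]$. Since $w_P(\alpha-\alpha(0))\geq\varepsilon$ and $w_P(2\beta/x)\geq1-\varepsilon$, the term $x^i\mathbf e^k$ is multiplied by $\alpha(0)^{i-k}$, up to a relative error of valuation at least $\varepsilon$. This is the action on $\cS_{k-i}$. The same computation shows that the symbol does not depend on $\mathbf e$.

(2) The function $\Phi^{12}/\Delta^k$ is integral over the ring of polynomials in $j(\tau)$ with 2-integral coefficients. Near $P$, the function $j(\tau)$ is integral and $\Delta$ generates $\om^{12}$.

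(3) For rational $0<\varepsilon'<\varepsilon$, the function $\Phi/E^k$ is holomorphic on the affinoid $v(E)\leq\varepsilon'$. Its supremum there is attained on the circles $v(x)=\varepsilon'$, and it bounds the Fourier coefficients. Now let $\varepsilon'\to\varepsilon$.
\end{proof}

To handle half-integral weights, we call a holomorphic function $F$ a \textit{root} of weight $k$ if $F^{16}\in\cM_{16k}$. We put
\begin{align*}
w(F)=\tfrac1{16}w(F^{16}),\qquad [F]_u=\sigma_{16u}(F^{16}).
\end{align*}
Lemma \ref{lem-w} carries over to roots. The valuations $w_P$ extend to algebraic extensions, and taking 16th powers is additive in characteristic 2. So if the $F_i$ and $\sum a_iF_i$ are roots of the same weight, with $w(F_i)\geq u$ and $v(a_i)\geq0$, then
\begin{align}\label{additive}
w\Big(\sum a_iF_i\Big)\geq u\quad\text{and}\quad\Big[\sum a_iF_i\Big]_u=\sum\bar a_i^{16}[F_i]_u.
\end{align}

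Suppose that $F$ has period $b$; we shall use $b=15$ and $b=8$. For a prime $p\nmid 2b$ put
\begin{align*}
F^{(j)}(\tau)=F\Big(\frac{\tau+bj}{p}\Big)\quad(0\leq j<p),\qquad F^{(p)}(\tau)=F(p\tau),
\end{align*}
so that $U_pF=\frac1p\sum_{j<p}F^{(j)}$ and $V_pF=F^{(p)}$. In characteristic 2 the Hecke operator is $T_pf=\sum_{j=0}^pf^{(j)}$. Given 2-adic units $z_p$ and a squarefree $D$ prime to $2b$, we write
\begin{align*}
F_D=\prod_{p\mid D}(U_p-z_pV_p)F.
\end{align*}

\begin{lemma}\label{lem-coeff}
Let $F=\sum a(n)q^{n/b}$. If every prime $p\mid D$ divides $n\geq1$ to an odd power, then $v(a(n))\geq v(F_D)$.
\end{lemma}
\begin{proof}
The coefficient of $q^{n/(bD)}$ in $F_D$ is
\begin{align}\label{FD-coeff}
\sum_{e\mid D,\ e^2\mid n}a(n/e^2)\prod_{p\mid e}(-z_p).
\end{align}
Each $n/e^2$ satisfies the same hypothesis as $n$, so the lemma follows by induction on $n$.
\end{proof}

The next lemma is a version of the nilpotence of Hecke operators modulo 2 at level 15 (cf.\ \cite{OT}) which is uniform in the weight. Let $\Gamma'$ be the group of matrices in $\Gamma_0(2^s)$ that are diagonal modulo 15.

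\begin{lemma}\label{lem-nil}
There is an absolute constant $M$ with the following property. If $f\in\cS_m$ is fixed by $\Gamma'$ and its translates under $\SL(\F_5)$ span a space of dimension at most $2$, then $T_{p_1}\cdots T_{p_M}f=0$ for all primes $p_i>5$.
\end{lemma}
\begin{proof}
Let $S$ be the space of sections of $\om^m$ over the supersingular points of the moduli curve of level 15, with all values of the Weil pairing allowed. Its dimension $M$ is independent of $m$, and the action of $\mathrm{GL}_2(\Z/15\Z)$ on it commutes with the Hecke operators. We regard $f$ as an element of $S$ fixed by the diagonal torus. The $\SL(\F_5)$-module that it generates has composition factors of dimension at most 2. Let $S'$ be a common generalized eigenspace of the $T_p$ in which $f$ has a nonzero component. It suffices to show that the eigenvalues on $S'$ vanish.

Level 3 structures are rigid, so $S$ is free over $\F[\SL(\F_5)]$ and its summand $S'$ is injective. Now $S'$ contains a simple module of dimension at most 2, and each such module is a composition factor of $\F[\mathbb{P}^1(\F_5)]$. Hence $S'$ has a nonzero vector fixed by the upper unipotent subgroup. Since $\Gamma_1(5)$-structures are also rigid, these fixed vectors form an injective $\SL(\F_3)$-module. All three simple $\SL(\F_3)$-modules occur in $\F[\mathbb{P}^1(\F_3)]$, so the eigenvalues occur at level $\Gamma_1(15)$. The diamond operators form a 2-group, so they also occur at level $\Gamma_0(15)$.

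The curve $X_0(15)_\F$ has genus 1 and two supersingular points, both with automorphism group $\{\pm1\}$. Multiplication by an invariant section of $\om^3$ shows that only $m$ modulo 3 matters, and squaring reduces $m=1$ to $m=2$. For $m=0$, the operator $T_p$ is a symmetric $2\times2$ matrix with row sums $p+1$, and is therefore nilpotent. For $m=2$, the sections lift by Riemann--Roch to forms of weight 2 on $\Gamma_0(15)$. The eigenvalues there are $p+1$ and those of the elliptic curve of conductor 15. The latter are even because this curve has a rational point of order 2.
\end{proof}

\section{Mock theta functions of parity type $(1,0)$}\label{sec-main}
By \cite[Theorem 5.5]{Wang} we have $c(F_0^{(5)};n)=c(\psi_0^{(5)};2n)$ and $c(F_1^{(5)};n)=c(\psi_1^{(5)};2n+1)$ for $n\geq1$. So it is enough to treat the other 19 functions. Let $g$ be one of them, and write $L_g(n)=An+B$.

Hickerson and Mortenson \cite[Section 5]{HM} express $q^{B/A}g(q)$ as a rational linear combination of normalized Appell--Lerch sums
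\begin{align}\label{AL}
q^{-(c-2a)^2/8c}\,m(\pm q^a,q^c,\pm q^{a'}),\qquad a,a'\in\Z,\quad 0\leq a<c/2,
\end{align}
with a single $c\in\{3,4,6,8,10,12,30\}$. Here $5\mid c$ only for orders 5 and 10. Up to a constant, \eqref{AL} is Zwegers' function $\mu$ at two torsion points of $\mathbb{C}/(c\tau\Z+\Z)$, with the usual power of $q$. His results \cite[Chapter 1]{Zwegers} give the following.

The function \eqref{AL} has a completion which is a harmonic Maass form of weight $1/2$. Its shadow is a nonzero theta series $\sum_m\epsilon(m)mq^{m^2/8c}$, where $\epsilon$ is odd and has period $4c$. At every cusp the holomorphic part is again a value of $\mu$ at torsion points, up to finitely many terms, so its coefficients lie in a number field and have bounded denominators. The group $\Gamma_1(2c)$ fixes the two torsion points, and hence acts on the completion by scalars. These are determined by the shadow, which has level $8c$. Thus the completion $\widehat g$ of $q^{B/A}g(q)$ transforms with the theta multiplier on $\Gamma(960)$, and on $\Gamma(192)$ if the order is not 5 or 10.

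For orders 5 and 10 we use the vector-valued transformation laws of Zwegers \cite[Section 4.4]{Zwegers} and Moore \cite{Moore}. They show that the completions of $\psi_0^{(5)},\psi_1^{(5)}$ span a space stable under $\Gamma_0(4)$, and that the same is true of $\phi^{(10)},\psi^{(10)}$.

The special feature of our functions is the following. The proof is a radial estimate of the kind used by Watson \cite{Watson}.

\begin{lemma}\label{lem-cusps}
The form $\widehat g$ has no pole at the cusps with denominator divisible by $8$.
\end{lemma}
\begin{proof}
Let $q=t\zeta$, where $0<t<1$ and $\zeta$ is a root of unity of order $N$ with $4\mid N$. Each product in Table \ref{tab} has the form $\prod_i(1-y_i\xi_i)$, where the $y_i\in(0,1)$ decrease and the $\xi_i$ form a periodic sequence of roots of unity. For $\xi\neq1$ the function $\log|1-y\xi|$ is Lipschitz on $[0,1]$. Cut the product into periods, and in each period replace all the $y_i$ by a single one of them, say $y$, choosing the one with $\xi_i=1$ if there is one. This changes the absolute value by a bounded factor.

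For $(\pm q;q^2)_j$ no $\xi_i$ equals 1, and a period contributes $1+y^{N/2}$ for either sign. For $(-q;q)_j$ and $(-q^2;q^2)_j$ a period contributes $1-y^N$ and $1-y^{N/2}$, respectively. Thus, uniformly in $j$ and $t$,
\begin{align*}
|(q;q^2)_j|\asymp|(-q;q^2)_j|\gg1,\qquad (-q;q)_j\ll1,\qquad(-q^2;q^2)_j\ll1.
\end{align*}
Hence $g(t\zeta)\ll(1-t)^{-1}$ for all $g$ other than $U_1^{(8)}$ and $\rho^{(3)}$. The non-holomorphic part of $\widehat g$ also grows at most polynomially, so there is no pole. For the last two functions we use the identities \cite{GM,Watson}
\begin{align*}
U_1^{(8)}(q)=T_0^{(8)}(q^2)+qT_1^{(8)}(q^2),\qquad q^{2/3}\big(2\rho^{(3)}(q)+\omega^{(3)}(q)\big)=\frac{3\eta_6^4}{\eta_2\eta_3^2}.
\end{align*}
The eta quotient has nonnegative order at every cusp with even denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $s=12$ and $b=15$. The form $\widehat g(960\tau)$ lives on $\Gamma_0(960^2)\cap\Gamma_1(960)$. Decomposing it under the diamond operators, we write $\widehat g(64\tau)$ as a finite sum of forms $F$ such that $F(15\tau)$ has level $960^2$ and a character $\chi$ modulo 960. Note that $\chi^{16}=1$. Fix one such $F$. It is a linear combination of translates of $\widehat g(64\tau)$ by $\Gamma'$. So it has no pole at the cusps with denominator divisible by $2^{12}$, and it lies in a space $V$ of dimension at most 2 on which $\Gamma(3\cdot2^{12})$ acts through $\SL(\F_5)$.

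The non-holomorphic part of $F$ has the shape
\begin{align*}
\sum_{m\geq1}\epsilon(m)\,\Gamma\big(\tfrac12,4\pi dm^2\operatorname{Im}\tau\big)q^{-dm^2},\qquad d=8/c.
\end{align*}
Up to sign, the diamond operators act on $\epsilon$ by multiplying its argument by units \cite[Proposition 2.1]{Shimura}. Hence for each prime $p>5$ there is $z_p$ with $z_p^{16}=1$ and $\epsilon(pm)=z_p\epsilon(m)$. Then $U_p-z_pV_p$ kills the non-holomorphic part. For squarefree $D>1$ prime to 30, it follows that $F_D(15\tau)$ is weakly holomorphic of level $960^2D$ and character $\chi\big(\frac{D}{\cdot}\big)$ (see \cite[Propositions 1.3 and 1.5]{Shimura}). In particular $F_D$ is a root, and $F_D^{16}$ is fixed by $\Gamma'\cap\Gamma_0(D)$.

We claim that the translates of a symbol $[F_D]_u$ under $\SL(\F_5)$ span a space of dimension at most 2. Since $\Gamma'$ acts on $F$ by scalars, we can write $F_D=\sum a_iF|\gamma_i$, where the $\gamma_i\in\cG$ have determinant $D$ and are congruent to each other modulo $15\cdot2^{12}$. For $\gamma\in\Gamma(3\cdot2^{12}D)$, all the matrices $\gamma_i\gamma\gamma_i^{-1}$ act in the same way on $V$. So the translates $F_D|\gamma$ lie in the image of $V$ under $\sum a_i\gamma_i$. They are finite in number, and we can choose at most two of them such that the others are 2-integral combinations of these. The claim follows from \eqref{additive}.

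For $r\geq1$, let $u_r$ be the infimum of $w(F_D)$ over all $D$ with $r$ prime factors. The coefficients of all the $F_D$ lie in one number field, so the finite values $w(F_D)$ lie in $\delta_0\Z$ for some $\delta_0>0$. The expansion of $F^{(j)}$ at a cusp is obtained from an expansion of $F$ at a cusp by an affine change of $\tau$ and multiplication by a 2-adic unit. So Lemma \ref{lem-w}(2) gives $u_1>-\infty$. By \eqref{additive} we have $u_{r+1}\geq u_r$ and
\begin{align}\label{Tp}
[F_{Dp}]_u=T_p[F_D]_u\qquad\text{whenever } w(F_D)\geq u \text{ and } p\nmid 30D.
\end{align}

Suppose that $u=u_r$ is finite and that $D$ has $r+1$ prime factors. For each $p\mid D$, the symbol $[F_D]_u=T_p[F_{D/p}]_u$ has level prime to $p$. It is therefore fixed by $\Gamma'$. By the claim, Lemma \ref{lem-nil} applies to each of its coefficients, and \eqref{Tp} gives $[F_{Dp_1\cdots p_M}]_u=0$. This proves that
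\begin{align*}
u_{r+M+1}\geq u_r+\delta_0.
\end{align*}
The substitutions defining $F_D$ preserve the set of cusps with denominator divisible by $2^{12}$, so $F_D$ has no pole there. By Lemma \ref{lem-w}(3), we get $v(F_D)\geq\delta_0r/(M+1)-O(1)$ whenever $D$ has $r$ prime factors.

Now let $D$ be the product of the primes $p>5$ dividing $L_g(n)$ to an odd power. Applying Lemma \ref{lem-coeff} to each of the forms $F$ and adding, we obtain \eqref{main-bound}.

If $2^k\nmid c(g;n)$, then $L_g(n)$ equals $Dm^2$ or $2Dm^2$, where $D$ is odd and squarefree with fewer than $(k+C)/\delta$ prime factors. The terms with $m>\log^2N$ contribute $O(N/\log^2N)$. For the others we use Landau's estimate $O_r(X(\log\log X)^{r-1}/\log X)$ for the number of products of $r$ primes up to $X$. Summing over $m$ gives \eqref{main-count}.
\end{proof}

\section{Mock theta functions of orders 2 and 8}\label{sec-A}
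In this section $s=2$, $\varepsilon=1/3$ and $b=8$. For this value of $\varepsilon$, the condition $3\mid m$ in \eqref{invariant} will allow us to round any positive gain up to a full factor of 2. We put
\begin{align*}
\vartheta=\eta_1^2/\eta_2,\qquad\psi=\eta_2^2/\eta_1.
\end{align*}
Note that $\vartheta^2\equiv1\pmod4$ and $\vartheta^2\psi=\eta^3$.

\begin{lemma}\label{lem-three}
Let $F$ be a root whose expansions at the cusps lying over the cusps $\infty$, $0$, $\frac12$ of $\Gamma_0(4)$ have valuations at least $v_1$, $v_2$, $v_3$, respectively. Then $w(F)\geq(v_1+v_2+v_3)/3$.
\end{lemma}
\begin{proof}
Replacing $F$ by $F^{48}/\Delta^{4k}$, we may assume that its weight $k$ is 0. Passing to the elementary symmetric functions of its conjugates, we may assume that it is fixed by $\Gamma_0(4)$. It is then a rational function of $\lambda=-16\eta_4^8/\eta_1^8$ with poles only at $0,1,\infty$. By multiplicativity, it suffices to prove the inequality for $\lambda-a$, with equality when $a\in\{0,1\}$.

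On the annuli \eqref{Laurent} we have $v(\lambda)=4-v(j(\tau))=4-12v(x)$, so $w_P(\lambda-a)=\min(0,v(a))$. The valuations of $\lambda-a$ at the three cusps are $\min(4,v(a))$, $\min(-4,v(a))$ and $\min(4,v(1-a))$. Their sum is at most $3\min(0,v(a))$, and it vanishes for $a\in\{0,1\}$.
\end{proof}

Applying the lemma to $\eta_d^{\pm1}$, we find
\begin{align}\label{w-eta}
w(\eta_1)=0,\qquad w(\eta_2)=-\tfrac16,\qquad w(\eta_4)=-\tfrac12.
\end{align}

Let $h$ be an eta quotient of level 4 and weight $k\in\{\frac12,\frac32\}$ whose order at $\infty$ lies in $\frac18\Z$. Let $F$ be a harmonic Maass form which transforms like $h$ under $\Gamma_0(4)$ and whose holomorphic part has rational coefficients. Suppose that for each odd prime $p$ there is an odd integer $z_p$ such that $U_p-z_pV_p$ kills its non-holomorphic part. From now on $D$ is odd and squarefree, and $F_1=F$. We record two properties of $F_D$.

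First, $\eta(p\tau)/\eta(\tau/p)$ is a modular function of odd level. By induction it follows that
\begin{align}\label{type}
F_D/h(D\tau)\in\cM_0\qquad(D>1).
\end{align}
For $p\mid D$, the same holds with $F_D$ replaced by any holomorphic combination of the $F_{D/p}^{(j)}$ with algebraic coefficients. Also, $F_D(8\tau)$ has level $256D$ and a quadratic character. So $F_D^2$ has character $\chi_{-4}$ on $\Gamma_0(32D)\cap\Gamma^0(8)$, and $F_D^{16}$ is fixed by $\Gamma_0(4D)$.

Second, let $p\mid D$ and $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma(32D/p)$, and write $F|\gamma=(c\tau+d)^{-k}F(\gamma\tau)$. Let $\gamma_j$ be the triangular matrix defining $F^{(j)}$, and $t_j\in\{1,p\}$ its lower right entry. There is a permutation $j\mapsto j'$ such that $\gamma_j\gamma=\gamma'\gamma_{j'}$, where $\gamma'\in\Gamma_0(32D/p)\cap\Gamma^0(8)$ has lower right entry congruent to $t_j/t_{j'}$ modulo 4. Hence
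\begin{align}\label{ej}
F_{D/p}^{(j)}|\gamma=e_jF_{D/p}^{(j')},\qquad e_j^2=\chi_{-4}(t_jt_{j'})(t_j/t_{j'})^{2k}\equiv1\pmod4.
\end{align}
This forces $e_j\equiv1\pmod2$. As $F_D$ is a combination of the $F^{(j)}_{D/p}$ with coefficients congruent to 1 modulo 2, we obtain
\begin{align}\label{cocycle}
F_D|\gamma-F_D=2\sum_{j=0}^pc_jF_{D/p}^{(j)},\qquad v(c_j)\geq0.
\end{align}

\begin{lemma}\label{lem-sharp}
Let $u\in w(h)+\Z$. Suppose that $w(F_p)>u$ and $w(F_p|\gamma-F_p)>u+1$ for all odd primes $p$ and all $\gamma\in\Gamma(32)$. If $D$ has $r\geq1$ prime factors, then $w(F_D)\geq u+r$ and $[F_D]_{u+r}$ is invariant.
\end{lemma}
\begin{proof}
We use induction on $r$. For $p\mid D$ and $\gamma\in\Gamma(32D/p)$ we have
\begin{align}\label{step}
w(F_D)>u+r-1,\qquad w(F_D|\gamma-F_D)\geq u+r,\qquad [F_D|\gamma-F_D]_{u+r}\text{ is invariant}.
\end{align}
For $r=1$ this is the hypothesis. For $r>1$ it follows from \eqref{invariant}, \eqref{additive} and \eqref{cocycle}, because $T_p$ multiplies an invariant symbol by the even number $p+1$. The groups $\Gamma(32D/p)$ generate $\Gamma(32)$, so a symbol fixed by all of them is invariant.

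Suppose that $u'=w(F_D)<u+r$. Then $[F_D]_{u'}$ is invariant by \eqref{step}. By \eqref{invariant}, the forms $h(D\tau)$ and $h$ have the same leading symbol, which is invariant and nonzero at every $P$. Hence the leading symbol of the function in \eqref{type} is invariant, and it involves only powers $X^i$ with $3\mid i$. This function has rational Fourier coefficients, so $v(c_i(P))+i/3\in\Z$ for these $i$. Thus $u'\in w(h)+\Z=u+\Z$, contrary to \eqref{step}.

We conclude that $w(F_D)\geq u+r$. Put $f=[F_D]_{u+r}$. Since $f|\gamma-f$ is invariant, the map $\gamma\mapsto f|\gamma-f$ is a homomorphism from $\Gamma(32D/p)/\Gamma(32D)\cong\SL(\F_p)$ to a group of exponent 2. As $\SL(\F_p)$ has no subgroup of index 2, the map is zero. So $f$ is invariant.
\end{proof}

We have $A^{(2)}(q)=-m(q,q^4,q^2)$ and $B^{(2)}(q)=-q^{-1}m(1,q^4,q^3)$ by \cite[Section 5]{HM}. Put
\begin{align*}
\cA=-q^{-1/8}A^{(2)}(-q),\qquad \cH=\sum_{n\geq1}H(8n-1)q^{n-1/8},
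\end{align*}
and use the same letters for the completions. The pairs of torsion points attached to $\cA$ and to $q^{1/2}B^{(2)}(q)$ are preserved up to a common sign by $\Gamma_0(4)$, and the shadows are multiples of $\eta_1^3$ and $\eta_4^3$. So these two forms transform like $\vartheta^4/\eta_1^3$ and $\vartheta^4/\eta_4^3$, and we may take $z_p=\chi_{-4}(p)$ for both.

By Zagier's theorem \cite{Zagier}, the series $\sum H(4n-r^2)q^n\zeta^r$ completes to a Jacobi form of weight 2 and index 1. After raising the index to 2 (see \cite[Sections 4--5]{EZ}), the coefficient of the theta function $\theta_{2,1}$ is $\cH$. Since $\theta_{2,1}(\tau,0)=\psi$, the product $\psi\cH$ transforms with weight 2 under $\Gamma_0(2)$. Thus $\cH$ transforms like $\vartheta^6/\eta^3$ under $\Gamma_0(4)$, and it is bounded at all cusps. Its non-holomorphic part is a multiple of $\sum_{m>0\text{ odd}}m\,\Gamma(-\frac12,\frac{\pi}{2}m^2\operatorname{Im}\tau)q^{-m^2/8}$, so for $\cH$ we take $z_p=p$.

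Let $c_j$ and $c_j'$ be the constants in \eqref{cocycle} for $\cA$ and $\cH$. The two values of $z_p$ agree modulo 4. The two values of $e_j$ differ by the corresponding factor for $\vartheta(D\tau/p)^2$, which is $\chi_{-4}(t_jt_{j'})t_j/t_{j'}\equiv1\pmod4$. Hence
\begin{align}\label{cj}
c_j\equiv c_j'\pmod2.
\end{align}

Let $Z$ be a root with $v(Z)\geq0$. By the $q$-expansion principle, $\bar Z^{16}$ is a form on $X(n)_\F$ with poles only at cusps and supersingular points, and its expansions at the latter are the reductions of \eqref{Laurent}. We regard $\bar Z$ as its 16th root, and write $\ord\bar Z$ for its least order at a supersingular point. Clearly $\ord\bar Z\geq3w(Z)$. Note that $\bar\vartheta^2=\bar E$ is the Hasse invariant.

\begin{lemma}\label{lem-AH}
If $D$ has $r\geq1$ prime factors, then $w(\cA_D)\geq r-\frac43$, $w(\cH_D)\geq r-1$, and $[\cH_D]_{r-1}$ is invariant. Moreover, $v(\cA_D)\geq r-1$ and $v(\cH_D)\geq r-1$.
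\end{lemma}
\begin{proof}
By McIntosh's transformation laws \cite{McIntosh}, the holomorphic parts of $\cA$ at the cusps $0$ and $\frac12$ are, up to roots of unity, $\frac12q^{1/8}B^{(2)}(-q^{1/4})$ and $\frac14q^{-1/8}\mu^{(2)}(q)$. Here $\mu^{(2)}$ is the remaining second order function, which has integer coefficients. Let $Z$ be $\cA_p$ or $\frac12(\cA_p|\gamma-\cA_p)$ with $\gamma\in\Gamma(32)$. It is a 2-integral combination of the $\cA^{(j)}$, so Lemma \ref{lem-three} gives $w(Z)\geq(0-1-2)/3=-1$. Since $w(\vartheta^4/\eta^3)=\frac23$ by \eqref{w-eta}, Lemma \ref{lem-sharp} applies to $\cA$ with $u=-\frac43$.

Let $Z'$ be the corresponding combination of the $\cH^{(j)}$. By \eqref{CG} and \eqref{cj} we have $\bar Z'=\bar\vartheta^2\bar Z$, so $\ord\bar Z'\geq-2$. Now $Z'^{16}$ is a holomorphic form of weight 24 on $\Gamma_0(2)\cap\Gamma(n)$ for some odd $n$. The $m$-th elementary symmetric function of its conjugates under $\Gamma_0(2)$ can be written as
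\begin{align*}
\sum_{i=0}^{6m}a_i\vartheta^{8(6m-i)}\psi^{8i},\qquad v(a_i)\geq0,
\end{align*}
and its reduction has order at least $-32m$. The $i$-th monomial has order $24m-12i$ and $w=8m-4i$. So $v(a_{6m})>0$, and the sum has $w>-16m$. As this holds for every $m\geq1$, we get $w(Z')>-1$. Since $w(\vartheta^6/\eta^3)=1$, Lemma \ref{lem-sharp} applies to $\cH$ with $u=-1$.

Finally, Lemma \ref{lem-w}(3) shows that $v(\cA_D)$ and $v(\cH_D)$ are at least $r-\frac32$. Both series have rational coefficients, so the last assertion follows.
\end{proof}

\begin{lemma}\label{lem-compare}
If $D$ has $r\geq1$ prime factors, then $\cA_D\equiv\cH_D\pmod{2^r}$.
\end{lemma}
\begin{proof}
Put $Y_D=2^{-r}\big(\vartheta(D\tau)^2\cA_D-\cH_D\big)$. By \eqref{type} and Lemma \ref{lem-AH}, this is a root of weight $\frac32$ with
\begin{align*}
w(Y_D)\geq-1,\qquad Y_D\equiv2^{-r}(\cA_D-\cH_D)\pmod2.
\end{align*}
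Write $\bar Z\sim\bar Z'$ if $\ord(\bar Z-\bar Z')>0$, and call $\bar Z$ \textit{flat} if $\bar Z\sim\beta\bar\eta^3$ for some $\beta\in\F$. By \eqref{invariant}, a flat form is equivalent to each of its translates under $\cG$, and so $T_p\bar Z\sim0$. By Lemma \ref{lem-AH}, the reduction of $2^{1-r}\cH_D$ is flat.

We prove by induction on $r$ that $v(Y_D)\geq0$ and that $\bar Y_D$ is flat. For $r=1$ we have $\bar Y_D=0$ by \eqref{CG}. Let $r\geq2$.

{\bf Step 1: integrality.} Since $p\equiv\chi_{-4}(p)\pmod4$ and $v(\cH_{D/p})\geq r-2$, we have
\begin{align}\label{Y-rec}
2Y_D\equiv T_pY_{D/p}\pmod2\qquad\text{whenever } p\mid D \text{ and } v(Y_{D/p})\geq0.
\end{align}
Here this applies to every $p\mid D$. So the reduction of $(2Y_D)^{16}$ has level one and weight 24, and it vanishes at the supersingular point. It also vanishes to order at least 2 at the cusp, so it is zero. Hence $v(Y_D)\geq0$.

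{\bf Step 2: invariance.} For $\gamma\in\Gamma(32D/p)$, equations \eqref{cocycle} and \eqref{cj} give
\begin{align*}
Y_D|\gamma-Y_D\equiv\sum_jc_jY_{D/p}^{(j)}+\sum_j\frac{c_j-c_j'}{2}\,2^{2-r}\cH_{D/p}^{(j)}\pmod2.
\end{align*}
The right side is flat, so $\bar Y_D|\gamma-\bar Y_D\sim\beta(\gamma)\bar\eta^3$. As in Lemma \ref{lem-sharp}, $\beta$ is a homomorphism on $\SL(\F_p)$ and must vanish. Thus $\bar Y_D|\gamma\sim\bar Y_D$ for all $\gamma\in\Gamma(32)$.

{\bf Step 3: the polar part.} Choose $a\in\{0,1,2,3\}$ with $8\mid D+2a+1$. Then $\eta(D\tau)^3\eta(\tau)^{6a+3}$ is a form of integral weight on $\Gamma_1(D)$. By \eqref{type}, it follows that $\phi=\bar Y_D\bar E^{3a}/\bar\eta^{6a+3}$ is a rational function on some $X(n)_\F$. It has order at least $3a-3$, and by Step 2 it is fixed by $\SL(\Z/n\Z)$ up to terms of order greater than $3a$.

The curve $X(3)_\F$ has a coordinate $z$ with $1/j(\tau)=(z^4+z)^3$, on which $\SL(\F_3)$ acts through the affine group of $\F_4$. Moreover, $1/z$ is a local parameter at every supersingular point of $X(n)_\F$. Invariance under $\Gamma(3)$ and under multiplication of $z$ by $\F_4^\times$ gives
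\begin{align*}
\phi=\alpha z^{3-3a}+\beta z^{-3a}+O(z^{-3a-1}),
\end{align*}
with $\alpha,\beta$ independent of the point. Invariance under $z\mapsto z+1$ forces $\alpha=0$ unless $4\mid 3-3a$. So $\bar Y_D$ is flat unless $a=1$, that is, unless $D\equiv5\pmod8$. In that case $\bar Y_D\sim\alpha\bar\eta^9/\bar E^3+\beta\bar\eta^3$.

{\bf Step 4: the case $D\equiv5\pmod8$.} Choose a prime $p\mid D$ with $p\not\equiv3\pmod8$, and a prime $\ell\nmid D$ with $\ell\equiv3\pmod8$. Then $D\ell/p\not\equiv5\pmod8$, so $\bar Y_{D\ell/p}$ is flat by Steps 1--3. Applying \eqref{Y-rec} to $D\ell$ in two ways, we get
\begin{align*}
T_\ell\bar Y_D=T_p\bar Y_{D\ell/p}\sim0.
\end{align*}
On the other hand, $\bar\eta(8\tau)^3=\bar\Delta=\sum_{m>0\text{ odd}}q^{m^2}$. The form $T_\ell\bar\Delta^3$ is a polynomial of degree at most 3 in $\bar\Delta$ supported on exponents congruent to 1 modulo 8. It equals $\bar\Delta$, because $\ell=m_1^2+2m_2^2$ has exactly one solution in odd positive integers. Therefore $T_\ell\bar Y_D\sim\alpha\bar\eta^3$, and $\alpha=0$. This completes the induction.
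\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The holomorphic parts of $q^{1/2}B^{(2)}(q)$, $\eta_2^8/(\eta_1^4\eta_4^3)$ and $\eta_4^3/(\eta_1\eta_2)$ have bounded denominators at all cusps and no pole at $\infty$. By Lemma \ref{lem-w}(2) and \eqref{cocycle}, these forms satisfy the hypothesis of Lemma \ref{lem-sharp} for some $u$; for the eta quotients we take $z_p=1$. Lemmas \ref{lem-w}(3) and \ref{lem-coeff} then show that in each of them the coefficient of $q^{m/8}$ has valuation at least $\kappa(m)-O(1)$. The same holds for $\cA$ by Lemma \ref{lem-AH}. The first assertion now follows from the identities \cite{GM,McIntosh}
\begin{align*}
V_0^{(8)}(q)=\frac{\eta_4^8}{\eta_2^4\eta_8^3}+2qB^{(2)}(q^2),\qquad V_1^{(8)}(q)=A^{(2)}(q^2)+q^{1/4}\frac{\eta_8^3}{\eta_2\eta_4}.
\end{align*}

Write $8n-1=Dm^2$ with $D$ squarefree, so that $D$ has $\kappa$ prime factors. By Lemmas \ref{lem-AH} and \ref{lem-coeff}, both $c(A^{(2)};n)$ and $H(8n-1)$ are divisible by $2^{\kappa-1}$. Hence signs and the odd factors $z_p$ in \eqref{FD-coeff} do not matter modulo $2^\kappa$. So \eqref{A-cong} follows from Lemma \ref{lem-compare} by induction on $m$.

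Next, recall that
\begin{align*}
H(Dm^2)=H(D)\prod_{p^e\| m}\Big(\sigma_1(p^e)-\Big(\frac{-D}{p}\Big)\sigma_1(p^{e-1})\Big),
\end{align*}
where $\sigma_1$ is the sum of divisors. The factor at $p$ is even exactly when $p\mid D$ and $e$ is odd. By genus theory, the class group of $\mathbb{Q}(\sqrt{-D})$ has 2-rank $\kappa-1$. This gives the criterion for $v(c(A^{(2)};n))=\kappa-1$.

It remains to prove \eqref{A-count}. Only $n$ with $\kappa\leq k$ contribute, and those with $\kappa<k$ are negligible by Landau's estimate. Let $D=p_1\cdots p_k$ with $p_1<\dots<p_k$. By R\'edei \cite{Redei}, the class group has no element of order 4 exactly when a $k\times k$ matrix over $\F_2$, determined by the classes $p_i\bmod4$ and the symbols $(p_i/p_j)$, has rank $k-1$. By Rhoades \cite{Rhoades}, all choices of the odd classes $p_i\bmod8$ and of the symbols $(p_i/p_j)$, $i<j$, occur with the same asymptotic frequency among products of $k$ primes.

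Let $d_k$ be the proportion of choices of rank $k-1$ among those with $D\equiv7\pmod8$. It is positive: take $p_1\equiv7$ and all other $p_i\equiv1\pmod8$, with $(p_i/p_j)=-1$ for $i<j$ exactly when $i=1$. The matrix is then the Laplacian of a tree, which has rank $k-1$. So the number of suitable $D\leq X$ is asymptotic to $\frac{d_k}{4}\frac{X(\log\log X)^{k-1}}{(k-1)!\log X}$. For fixed $m$, those with $(D,m)>1$ are negligible. We take $X=8N/m^2$ and sum over odd $m$, bounding the tail as in the proof of \eqref{main-count}. Since $\sum_{m\text{ odd}}m^{-2}=\pi^2/8$, we get \eqref{A-count}.
\end{proof}

\section{A mock theta function of order 3}\label{sec-rho}
\begin{proof}[Proof of Theorem \ref{thm-rho}]
For $t=3n+2$, let $b(t)\in\F_2$ be the parity of $c(\rho^{(3)};n)$. Let $e(t)=1$ if $t$ is twice a square, and $e(t)=0$ otherwise. In this notation, Theorems 4.3 and 4.8--4.10 of \cite{Wang} say the following.
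\begin{enumerate}
\item $b(4t)=b(t)+e(t)$.
\item If $t\equiv2\pmod4$, then $b(t)=e(t)$.
\item If $t$ is odd, then $b(t)=1$ exactly when $t=p^{4a+1}m^2$ with $p$ prime and $p\nmid m$.
\end{enumerate}
Write $t=4^jt_0$ with $4\nmid t_0$. By (1) we have $b(t)=b(t_0)+je(t_0)$. If $t_0$ is odd, then $e(t_0)=0$ and the characterization follows from (3). If $t_0$ is even, then $b(t)=(j+1)e(t_0)$ by (2). This equals 1 exactly when $t=2^{4a+1}m^2$ with $m$ odd. No prime other than 2 can play the role of $p$ here, because $v(t)$ is odd.

Finally, \cite[Lemma 2.11]{Wang} counts the $n\leq N$ for which $An+B=p^{4a+1}m^2$ with $p\nmid m$. Its main term is $\frac{\pi^2}{6}\prod_{\ell\mid A}(1+\ell^{-1})\frac{N}{\log N}$, with $\ell$ running over primes, and its error term is $O(N/\log^2N)$. Taking $(A,B)=(3,2)$ completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec-concluding}
The constant $\delta$ produced in Section \ref{sec-main} is very small. We expect the slope in Theorem \ref{thm-A} to hold for the whole list.

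\begin{conj}
For each of the $21$ functions in Table \ref{tab}, we have $v(c(g;n))\geq\kappa(L_g(n))-O(1)$.
\end{conj}

We have proved this only for $A^{(2)}$, $B^{(2)}$, $V_0^{(8)}$ and $V_1^{(8)}$. The rounding argument in Lemma \ref{lem-sharp} needs both $\varepsilon=1/3$ and symbols of level one. For the other 17 functions, either the level at 2 is larger or the symbols have level 3, 5 or 15.

Our results leave open Wang's conjecture \cite[Conjecture 1.2]{Wang} on the remaining 23 classical mock theta functions, which contains the Parkin--Shanks conjecture on the parity of the partition function. For example, $q^{-1/24}f^{(3)}(q)$ has a pole at $\infty$, so Lemma \ref{lem-w}(3) does not apply to it.

\end{document}
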